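\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact solitary beams in bulk Kerr-type media and their linear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study (2+1)-dimensional beams governed by the nonlinear Schr\"odinger equation with {\it nonlinear diffraction} and, in parallel, by the time-harmonic Maxwell equations. For the former equation, exact solitary beams are shown to exist for every wavenumber shift $\mu>0$. They carry an exactly conserved power, which always exceeds the critical one and diverges as $\mu\to\infty$. In this limit their shape is found in closed form: one width tends to a wavelength, while the other vanishes. For small $\mu$ the beams are proved to be linearly stable. Every sufficiently smooth perturbation, including one with subwavelength structure, stays bounded at all distances, apart from a drift of the phase and position. The frequency of the internal vibrations is obtained explicitly. For the Maxwell equations, with no paraxial or scalar approximation, we prove that broad linearly polarized beams have no growing localized modes outside the evanescent range, and we find their vibration frequency too. No numerical input is used.
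\end{abstract}

\maketitle

\section{Introduction}

In the paraxial approximation, self-focusing in a bulk Kerr medium is described by the cubic nonlinear Schr\"odinger (NLS) equation. Its fundamental self-trapped beam, the Townes soliton \cite{townes}, is unstable, as arbitrarily small perturbations make it spread or collapse \cite{book}. Much work has therefore gone into the stabilizing terms that are lost when the NLS equation is derived from the Maxwell equations.

Nonparaxiality was found to turn the collapse into cycles of focusing and defocusing \cite{nonpar}. Simulations and formal modulation theory indicate that the vector nature of the field acts in the same direction, and more strongly \cite{chi,ilan}. In planar geometry, the additional terms set a lower limit on the soliton width \cite{granot}. The leading one was identified as a nonlinearly induced diffraction \cite{boardman}, and exact planar solitons of the Maxwell equations are known \cite{ciattoni}. Other one-dimensional models of nonlinear diffraction were studied in Ref.~\cite{shen}.

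The bulk problem was addressed by Malomed, Marinov, Pushkarov and Shivarova \cite{mmps}. They built beams in first-order perturbation theory and derived an approximate power invariant. In simulations of a simplified equation, which retains only the nonlinear diffraction, the beams vibrated but did not collapse. Exact localized traveling waves of the Maxwell equations were later obtained by variational methods \cite{mederski}, without an analysis of their stability.

To our knowledge, stability has not been proved either for the model of Ref.~\cite{mmps} or for the Maxwell equations, and the model has not been solved beyond perturbation theory. One obstacle is that its exact invariants, derived below, are not sign-definite. Short waves carry negative energy, so a positive slope of the power curve does not by itself imply stability. A similar difficulty was overcome for small solitons of the Dirac equation in Ref.~\cite{dirac}. In the present case the perturbation also contains the highest derivative.

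These problems are the subject of this work. Section II introduces the equations. In Sec.~III we construct exact beams of the model for all wavenumber shifts, and in Sec.~IV we find their two limiting forms. Section V gives the exact conservation laws. The main result, linear stability of the beams with a small shift, is proved in Sec.~VI. In Sec.~VII the analysis of the modes is extended to the Maxwell equations.

\section{The beam propagation equations}

The model, Eq.~(5) of Ref.~\cite{mmps}, is
\begin{equation}
iE_z+\Delta E+(1+4\partial_x^2)(|E|^2E)=0, \label{model}
\end{equation}
where $\Delta=\partial_x^2+\partial_y^2$. Lengths are in units of $1/(2k_0)$, $k_0$ being the linear wavenumber, so that the wavelength in the medium is $4\pi$. Solitary beams $E=e^{i\mu z}F(x,y)$ with real $F$ obey
\begin{equation}
(\mu-\Delta)F=(1+4\partial_x^2)F^3. \label{stat}
\end{equation}
A {\it ground state} is a nonzero solution in $H^1\cap L^\infty$ with the least value of $\int F^4$. Two rescalings will be used,
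\begin{align}
F&=\sqrt\mu\,G(\sqrt\mu x,\sqrt\mu y), & (a,b)&=(4\mu,1), \label{broad}\\
F&=\sqrt\mu\,G(x,\sqrt\mu y), & (a,b)&=(4,1/\mu). \label{narrow}
\end{align}
Each of them leads to
\begin{equation}
(1-b\partial_x^2-\partial_y^2)G=(1+a\partial_x^2)G^3. \label{ab}
\end{equation}
With the scaling (\ref{broad}) we write $\epsilon=4\mu$, $A=1-\Delta$ and $M=1+\epsilon\partial_x^2$.

In units of $1/k_0$, the Maxwell equations for the same isotropic medium, with the third harmonic neglected, are
\begin{equation}
\nabla\times\nabla\times{\bf E}={\bf E}+{\bf N}({\bf E}),\qquad
{\bf N}({\bf E})=\tfrac23|{\bf E}|^2{\bf E}+\tfrac13({\bf E}\cdot{\bf E}){\bf E}^*. \label{maxwell}
\end{equation}

Below, $\langle f,g\rangle=\int f^*g$, $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_p$ the $L^p$ norm. The transverse wave vector is ${\bf k}=(\xi,\eta)$, and $w=(1+r^2)^{-3/2}$.

We need some known properties of the Townes soliton, the positive radial solution of $AR=R^3$ \cite{kwong,weinstein}. Up to translations and constant factors, it is the only real optimizer of the embedding $H^1\subset L^4$. Put
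\begin{equation}
P_c=\int R^2=\frac12\int R^4,\qquad I=\int r^2R^2,\qquad J=\int R^2|\nabla R|^2 .
\end{equation}
The operator $L_-=A-R^2$ is nonnegative, with kernel spanned by $R$. The kernel of $L_+=A-3R^2$ is spanned by the derivatives $\partial_jR$. With $U=(R+{\bf r}\cdot\nabla R)/2$ and a radial function $\rho$,
\begin{equation}
L_+U=-R,\quad L_-(r^2R)=-8U,\quad L_+\rho=r^2R,\quad L_-(x_jR)=-2\partial_jR. \label{chain}
\end{equation}
In particular, $\langle\rho,R\rangle=-\langle r^2R,U\rangle=I/2$. Finally \cite{weinstein},
\begin{equation}
\langle u,L_+u\rangle+\langle v,L_-v\rangle\ge c\,(\|u\|_{H^1}^2+\|v\|_{H^1}^2)
\quad\text{if } u\perp R,\,x_jR,\,r^2R\ \text{ and }\ v\perp\rho . \label{coerc}
\end{equation}

\section{Solitary-wave solutions and a variational problem}

We take the polarization $W=G^3$ as the unknown, as in the dual variational method (see, e.g., Ref.~\cite{weth}). Let
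\begin{equation}
|W|_b^2=\int\frac{|\hat W|^2\,d{\bf k}}{1+b\xi^2+\eta^2},\qquad
K_{a,b}[W]=|W|_b^2-a|W_x|_b^2,\qquad
S(a,b)=\sup_W\frac{K_{a,b}[W]}{\|W\|_{4/3}^2}. \label{var}
\end{equation}
Here $W$ ranges over the space $X$ of real functions with finite $\|W\|_{4/3}$, $|W|_b$ and $\sqrt a\,|W_x|_b$. We allow $b>0$, $a\ge0$, and also $b=0$, $a>0$.

By the H\"older and Hausdorff--Young inequalities, a region of the ${\bf k}$ plane contributes to $|W|_b^2$ at most $\|W\|_{4/3}^2$ times the $L^2$ norm of $(1+b\xi^2+\eta^2)^{-1}$ over that region. This norm is finite on every strip $|\xi|\le L$, and on the whole plane if $b>0$. Hence $0<S<\infty$, and a maximizing sequence with $\|W_n\|_{4/3}=1$ is bounded in $X$. Moreover, on bounded subsets of $X$ the contribution of $|{\bf k}|>L$ to $|W|_b^2$ vanishes uniformly as $L\to\infty$. (For $b=0$, note that $|\xi|>L$ contributes at most $L^{-2}|W_x|_b^2$.)

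We now apply the concentration-compactness argument \cite{lions}. Since $|W_n|_b^2\ge S/2$, there is a fixed Schwartz function $\psi$ with $\|\psi*W_n\|\ge c>0$. As $\psi*W_n$ is bounded in $L^{4/3}$, its supremum stays away from zero. After translations, a subsequence thus converges weakly in $X$ to some $W\ne0$. Put $Z_n=W_n-W$ and $m=\|W\|_{4/3}^{4/3}\in(0,1]$. Dropping the indices of $K$, we have
\[
K[W_n]=K[W]+K[Z_n]+o(1).
\]

Let $\chi(r/\ell)$ be a smooth cutoff, with $0\le\chi\le1$, equal to $0$ for $r<\ell$ and to $1$ for $r>2\ell$. The Fourier transforms of $(1-\chi)Z_n$ tend to zero locally uniformly, so $|(1-\chi)Z_n|_b\to0$. By duality, $|\chi f|_b\le(1+C/\ell)|f|_b$ and $|\chi_xf|_b\le C|f|_b/\ell$. Therefore
\[
K[Z_n]\le K[\chi Z_n]+C/\ell+o(1)\le S\|\chi Z_n\|_{4/3}^2+C/\ell+o(1).
\]
Let $n\to\infty$ and then $\ell\to\infty$. By weak lower semicontinuity on discs, the upper limit of $\|\chi Z_n\|_{4/3}^{4/3}$ is at most $1-m$. We obtain $S\le Sm^{3/2}+S(1-m)^{3/2}$, which forces $m=1$. Thus {\it every normalized maximizing sequence has a subsequence which, after translations, converges in $L^{4/3}$ to a maximizer.}

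Rescale a maximizer so that $\|W\|_{4/3}=S^{-3/2}$. Its Euler--Lagrange equation is then Eq.~(\ref{ab}) for $G=W^{1/3}$, and $\int G^4=S^{-2}$. Any other nonzero solution has $K[G^3]=\int G^4$, hence $\int G^4\ge S^{-2}$.

It remains to prove regularity, for which we use the scaling (\ref{broad}). Let $d_hW=W(\cdot+h)-W$. Subtracting the Euler--Lagrange equation from its translate and testing with $d_hW$ gives
\begin{equation}
\tfrac34\|d_h(G|G|)\|^2+\epsilon|d_hW_x|_1^2\le\langle d_hG,d_hW\rangle+\epsilon|d_hW_x|_1^2=|d_hW|_1^2 . \label{diff}
\end{equation}
Since $L^{4/3}\subset H^{-1/2}$, the right side is $O(|h|)$. So $G|G|\in H^{1/3}\subset L^3$, that is, $W\in L^2$. The right side is then $O(|h|^2)$, which gives $W_x\in L^2$ and $G=A^{-1}MW\in H^1$. Hence $G$ is a weak solution of
\[
-\left[(1+3\epsilon G^2)G_x\right]_x-G_{yy}+G=W\in L^2,
\]
with test functions in $H^1$ allowed. Stampacchia's truncation argument, with the test functions $(\pm G-c)_+$, bounds $G$. The equation is then uniformly elliptic, and the De Giorgi and Schauder estimates make $G$ smooth \cite{gt}. The bounds on $\sup|G|$ and on a H\"older norm of $G$ are uniform for $\epsilon\le1$. Finally, $G$ and its derivatives vanish at infinity, and comparison with $e^{-r/2}$ gives exponential decay. This proves the first result.

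\medskip\noindent
{\it (A) Equation (\ref{stat}) has a ground state for every $\mu>0$. The ground states are smooth and exponentially localized, and their cubes are the suitably normalized maximizers of the problem (\ref{var}).}

\section{Results for broad and narrow beams}

{\it Broad beams.} Consider the slightly more general equation
\begin{equation}
G=\Gamma_sG^3,\qquad \Gamma_s=M(A-s)^{-1}, \label{fix}
\end{equation}
in the algebra ${\cal Y}=\{u:u/w\in H^4\}$. Fourier multipliers whose symbols are bounded together with all their derivatives act boundedly on ${\cal Y}$, and $\Gamma_s$ is analytic in $(s,\epsilon)$. On functions even in $x$ and $y$, the operator $1-3A^{-1}R^2$ is invertible. The implicit function theorem gives an analytic family $G(s,\epsilon)$ with $G(0,0)=R$. Its derivatives up to second order are uniformly $O(w)$.

For small $\epsilon$, $G(0,\epsilon)$ is the only ground state, up to sign and translations. Indeed, $K_{\epsilon,1}\le K_{0,1}$ and $S(\epsilon,1)\to S(0,1)$, so the maximizers form a maximizing sequence for the NLS problem. By Sec.~III, suitably placed ground states $G$ tend to $R$ in $L^4$, and hence uniformly. A further small shift makes $h=G-G(0,\epsilon)$ orthogonal to $\nabla R$. Subtracting the two equations gives $\|(1-3A^{-1}R^2)h\|=o(\|h\|)$, so $h=0$.

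Let $Q=\int G^4=\langle W,\Gamma_s W\rangle$, and let a prime denote the derivative in any parameter. Since $\langle W',G\rangle=3Q'/4$,
\begin{equation}
Q'=-2\langle W,\Gamma_s'W\rangle . \label{hf}
\end{equation}
Using $\langle(R^3)_x,A^{-1}(R^3)_x\rangle=3J/2$ and a rescaling of Eq.~(\ref{fix}), we find
\begin{equation}
Q(0,\epsilon)=2P_c+3J\epsilon+O(\epsilon^2),\qquad Q(s,\epsilon)=(1-s)\,Q\big(0,(1-s)\epsilon\big). \label{Q}
\end{equation}

{\it Narrow beams.} We now use the scaling (\ref{narrow}) and first solve the limit problem $b=0$. Let $f(x)$ be the $H^{-1}(\mathbb R)$ norm of $W(x,\cdot)$. Define
\[
s_1=\sup_{g}\frac{\|g\|_{H^{-1}(\mathbb R)}^2}{\|g\|_{4/3}^2},\qquad
s_2=\sup_{f}\frac{\int(f^2-4f'^2)\,dx}{\|f\|_{4/3}^2}.
\]
The first problem is dual to the embedding $H^1(\mathbb R)\subset L^4(\mathbb R)$, so its optimizers are multiples of translates of ${\rm sech}^3y$. Since $|f'|\le\|W_x(x,\cdot)\|_{H^{-1}}$,
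\[
K_{4,0}[W]\le\int(f^2-4f'^2)\,dx\le s_2\|f\|_{4/3}^2\le s_1s_2\|W\|_{4/3}^2 .
\]
Product trial functions show that $S(4,0)=s_1s_2$. A maximizer therefore turns all three inequalities into equalities.

The second equality gives $4f''+f=f^{1/3}$ after normalization. The first integral $2f'^2+f^2/2-3f^{4/3}/4$ of this equation must vanish, because it is integrable. So $f^{1/3}=\sqrt{3/2}\cos[(x-x_0)/6]$ on each interval where $f>0$. There is just one such interval, since $n$ humps reduce the quotient by the factor $\sqrt n$. The first equality makes $W/f$ independent of $x$ on this interval, and the third fixes its dependence on $y$. Up to sign and translations, the limit problem thus has the single ground state
\begin{equation}
G_\infty=\sqrt3\,\cos(x/6)\,{\rm sech}\,y\quad\text{for }|x|\le3\pi,\qquad G_\infty=0\quad\text{for }|x|>3\pi . \label{limit}
\end{equation}
Its $x$ profile is a compacton of the type introduced in Ref.~\cite{rosenau}.

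Now let $b\to0$, let $W_b$ be a maximizer of unit norm, and put $\tilde W_b=(1-b\partial_x^2)^{-1}W_b$. This is an average of translates of $W_b$, so $\|\tilde W_b\|_{4/3}\le1$. Use
\[
1+\eta^2\le1+b\xi^2+\eta^2\le(1+\eta^2)(1+b\xi^2)^2
\]
to compare the integrands separately for $|\xi|<1/2$ and $|\xi|>1/2$. The result is $S(4,b)\le K_{4,0}[\tilde W_b]+Cb$. On the other hand, fixed trial functions give $\liminf S(4,b)\ge S(4,0)$. Hence $S(4,b)\to S(4,0)$, and $\tilde W_b$ is a maximizing sequence for the limit problem. After translations it converges to a maximizer. The functions $W_b$ have the same weak limit and unit norm, so they converge strongly too. Taking cube roots completes the proof of the second result.

\medskip\noindent
{\it (B) Up to sign and translations, the ground state is unique for small $\mu$, and it bifurcates analytically from the Townes soliton. As $\mu\to\infty$, any ground states, with suitable signs and positions, satisfy $\mu^{-1/2}F(x,y/\sqrt\mu)\to G_\infty$ in $L^4$.}
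\medskip

The full width of $G_\infty$ in $x$, at half the peak amplitude, is $4\pi$, which is exactly one wavelength. The width of the beam in $y$ decreases as $\mu^{-1/2}$. The nonlinear diffraction thus limits the narrowing along the polarization only. This is a property of Eq.~(\ref{model}), which does not approximate Eq.~(\ref{maxwell}) at such amplitudes.

\section{An exact power-conservation law}

Let $E$ solve Eq.~(\ref{model}) and be continuous in $z$ with values in $H^4$. Suppose that $E=(1+4\partial_x^2)\Phi$ at $z=0$, with $\Phi\in H^4$. This representation persists if $\Phi$ is evolved by
\[
i\Phi_z+\Delta\Phi+|E|^2E=0 .
\]
Multiply this equation by $E^*$ and take the imaginary part, then multiply it by $E_z^*$ and take the real part. After integration, one finds that
\begin{equation}
P=\int\left(|\Phi|^2-4|\Phi_x|^2\right),\qquad
{\cal H}=\int\left(|\nabla\Phi|^2-4|\nabla\Phi_x|^2-\tfrac12|E|^4\right)
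\end{equation}
are exactly conserved. Waves with $|\xi|>1/2$ contribute negatively to both. The identity
\[
P-2{\cal H}=\int(|E|^2+|E|^4)+2\int\frac{\xi^2-\eta^2}{1-4\xi^2}\,|\hat E|^2\,d{\bf k}
\]
explains the approximate invariant $\int(|E|^2+|E|^4)$ of Ref.~\cite{mmps}, since the last term is of higher order for broad, nearly circular beams.

For a solitary beam, $P=\langle F,(\mu-\Delta)^{-1}F^3\rangle$. Use the scaling (\ref{broad}) and dilate the maximizer by the factor $\sqrt\tau$. The quotient in Eq.~(\ref{var}) becomes proportional to
\[
\tau^{-1/2}\int\frac{\tau-\epsilon\xi^2}{\tau+|{\bf k}|^2}\,|\hat W|^2\,d{\bf k},
\]
and its stationarity at $\tau=1$ gives $P=Q/2+\epsilon|W_x|_1^2$. Here $Q=S(\epsilon,1)^{-2}\ge S(0,1)^{-2}=2P_c$. For small $\mu$, this formula can be expanded by means of Eq.~(\ref{Q}).

For large $\mu$, the operator $(1-b\partial_x^2-\partial_y^2)^{-1}$ is a contraction on $L^{4/3}$ and converges strongly as $b\to0$. By (B), $P/\sqrt\mu$ then tends to $\langle G_\infty,(1-\partial_y^2)^{-1}G_\infty^3\rangle=81\pi/4$. Altogether,

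\medskip\noindent
{\it (C) Every ground state has $P>P_c$. Moreover, $P=P_c+12J\mu+O(\mu^2)$ as $\mu\to0$, and $P/\sqrt\mu\to81\pi/4$ as $\mu\to\infty$.}

\section{Linear stability of the beam propagation}

Let $\epsilon$ be small and $G=G(0,\epsilon)$. With the scaling (\ref{broad}) and $t=\mu z$, a perturbation $p$ of $G$ and its conjugate $q=p^*$ obey
\begin{equation}
i\phi_t={\cal L}\phi,\qquad \phi=\begin{pmatrix}p\\q\end{pmatrix},\qquad
{\cal L}=\sigma_3(A-MV),\qquad V=G^2\begin{pmatrix}2&1\\1&2\end{pmatrix}, \label{lin}
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$. The operator ${\cal L}$ acts in $L^2$ with domain $H^2$. Its spectrum is symmetric under $\omega\to-\omega$ and $\omega\to\omega^*$. Away from the real rays $|\omega|\ge1$,
\begin{equation}
{\cal L}-\omega=\sigma_3(A-\omega\sigma_3){\cal T}(\omega),\qquad
{\cal T}(\omega)=1-{\rm diag}(\Gamma_\omega,\Gamma_{-\omega})V . \label{T}
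\end{equation}
The operator ${\cal T}$ differs from the invertible $1-\epsilon\partial_x^2A^{-1}V$ by a compact one, so it is Fredholm of index zero.

We treat small, large and intermediate $\omega$ separately, and then deduce a bound on the evolution. The last step is needed because a real spectrum alone would not distinguish these beams from the Townes soliton, whose perturbations grow as $t^3$. We write $\gamma=|{\rm Im}\,\omega|$.

{\it Small eigenvalues.} Split the space according to the parities in $x$ and $y$. At $\epsilon=0$, ${\cal T}(0)$ is invertible in the odd-odd sector and has a one-dimensional kernel in each of the other three. These null vectors persist for $\epsilon>0$. They are $\phi_0=(G,-G)$ and $\phi_0=(\partial_jG,\partial_jG)$, and the corresponding left null vectors are $V\phi_0$.

In each of the three sectors we make the Lyapunov--Schmidt reduction, in a disc $|\omega|\le r_0$ independent of $\epsilon$. It gives an analytic vector $\phi(\omega)$, with $\phi(0)=\phi_0$, such that ${\cal T}\phi$ lies in a fixed line complementary to the range of ${\cal T}(0)$. The eigenvalues in the disc, with their algebraic multiplicities, are the zeros of the analytic function
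\[
D(\omega,\epsilon)=\langle V\phi_0,{\cal T}(\omega)\phi(\omega)\rangle .
\]
If $\tilde\phi(0)=\phi_0$ and ${\cal T}\tilde\phi=O(\omega^n)$, then $D=\langle V\phi_0,{\cal T}\tilde\phi\rangle+O(\omega^{n+1})$.

For $\epsilon=0$ the eigenvalue problem reads $L_+u=\omega v$, $L_-v=\omega u$, where $u=(p+q)/2$ and $v=(p-q)/2$. In a translational sector, take $u=\partial_jR$ and $v=-\omega x_jR/2$. This gives $D=-P_c\omega^2/2+O(\omega^3)$. For small $\epsilon$ there are two zeros, and one of them is $\omega=0$. By the symmetry $\omega\to-\omega$, so is the other.

In the even-even sector, Eq.~(\ref{chain}) allows us to take $v=R+\omega^2r^2R/8$ and $u=-\omega U+\omega^3\rho/8$. This gives
\begin{equation}
D(\omega,0)=-I\omega^4/8+O(\omega^5). \label{D4}
\end{equation}
For $\epsilon>0$, take $\tilde\phi=\phi_0+\omega(\dot G,\dot G)$, where the dot stands for $\partial_s$ at $s=0$. Differentiating Eq.~(\ref{fix}) shows that the term linear in $\omega$ cancels, and
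\[
{\cal T}\tilde\phi=-\omega^2\left(\tfrac12\ddot\Gamma W+\dot\Gamma\dot W\right)(1,-1)+O(\omega^3).
\]
Since $V\phi_0=(W,-W)$, Eq.~(\ref{hf}) yields
\begin{equation}
D=-\omega^2\,\partial_s\langle W,\dot\Gamma W\rangle+O(\omega^3)=\tfrac12\ddot Q\,\omega^2+O(\omega^3). \label{D2}
\end{equation}
By Eq.~(\ref{Q}), $\ddot Q/2=3J\epsilon+O(\epsilon^2)$. Of the four zeros, two therefore stay at the origin. By the Weierstrass preparation theorem and the two symmetries, the others are $\pm\omega_1$, with $\omega_1^2$ real and
\begin{equation}
\omega_1^2=24J\epsilon/I+O(\epsilon^2)>0 . \label{om1}
\end{equation}
This splitting of a fourfold zero is familiar from NLS equations near criticality \cite{cp}.

{\it Large eigenvalues.} The term $\epsilon\partial_x^2V$ cannot be treated as a small perturbation at high frequencies. We keep its principal part in the self-adjoint operator ${\cal A}=A-\epsilon\partial_xV\partial_x$. The equation $({\cal L}-\omega)\phi=h$ becomes
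\begin{equation}
({\cal A}-\omega\sigma_3)\phi=g,\qquad g=\sigma_3h+V\phi+\epsilon(V_x\phi)_x . \label{hi}
\end{equation}
Put $\lambda=|\omega|^{1/2}\ge1$ and
\[
Y_0=\int w|\phi|^2,\quad Y_1=\int w|\nabla\phi|^2,\quad
n^2=\|\nabla\phi\|^2+\lambda^2\|\phi\|^2,\quad T=\int|g|\,(|\nabla\phi|+\lambda|\phi|).
\]
We pair Eq.~(\ref{hi}) with four functions.

First, pair it with $\phi$, multiply by $\omega^*$ and take the imaginary part. As $V\ge0$, this gives $\gamma\|\phi\|_{H^1}^2\le\lambda T$. Second, pairing with $\sigma_3\phi$ gives $\lambda^2\|\phi\|^2\le C\|\phi\|_{H^1}^2+T/\lambda$. Since $\gamma\le\lambda^2$, the two together imply
\begin{equation}
\gamma n^2\le C\lambda T. \label{e1}
\end{equation}
Third, pairing with $w\sigma_3\phi$ and using $|\nabla w|\le3w$ gives
\begin{equation}
\lambda^2Y_0\le C(Y_1+Y_0+T). \label{e2}
\end{equation}

Fourth, we use the Morawetz multiplier \cite{morawetz}
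\[
B\phi=\nabla\theta\cdot\nabla\phi+\tfrac12(\Delta\theta)\phi,\qquad \theta=\sqrt{1+r^2},
\]
and take the real part. The Hessian of $\theta$ is at least $w$, and $|\Delta^2\theta|\le Cw$. Hence
\[
{\rm Re}\langle B\phi,A\phi\rangle=\int\nabla\phi^*\cdot(\nabla^2\theta)\nabla\phi-\frac14\int(\Delta^2\theta)|\phi|^2\ge Y_1-CY_0 .
\]
The remaining part of ${\cal A}$ contributes
\[
-\tfrac{\epsilon}{2}\langle\phi_x,(\nabla\theta\cdot\nabla V)\phi_x\rangle+\epsilon\,{\rm Re}\langle[\partial_x,B]\phi,V\phi_x\rangle=O(\epsilon)(Y_1+Y_0).
\]
The operator $B$ is skew-symmetric and commutes with $\sigma_3$, so $\langle B\phi,\sigma_3\phi\rangle$ is imaginary. The term with $\omega$ is thus at most $C\gamma n^2/\lambda$, which is at most $CT$ by Eq.~(\ref{e1}). We obtain $Y_1\le C(Y_0+\epsilon Y_1+T)$.

For large $\lambda$ and small $\epsilon$, these inequalities give $Y_1+\lambda^2Y_0+\gamma n^2/\lambda\le CT$. The part of $T$ produced by $g-\sigma_3h$ is at most $C(\epsilon+1/\lambda)(Y_1+\lambda^2Y_0)$ and can be absorbed. Hence there is a number $\Lambda\ge4$, independent of $\epsilon$, such that
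\[
Y_1+\lambda^2Y_0+\gamma n^2/\lambda\le C\int|h|\,(|\nabla\phi|+\lambda|\phi|)\qquad\text{for }|\omega|\ge\Lambda .
\]
By the Fredholm property, the resolvent ${\cal R}=({\cal L}-\omega)^{-1}$ exists at all nonreal points of this region, and
\begin{equation}
\|{\cal R}\|\le C/\gamma,\qquad \|w^{1/2}{\cal R}w^{1/2}\|\le C . \label{res}
\end{equation}

{\it Intermediate eigenvalues.} Let $r_0\le|\omega|\le2\Lambda$. It is convenient to use $\tilde{\cal L}=\sigma_3{\cal L}^\dagger\sigma_3=\sigma_3(A-VM)$. The equation $i\phi_t=\tilde{\cal L}\phi$ conserves the real quadratic form
\[
{\cal E}[\phi]=\langle M\phi,(A-VM)\phi\rangle .
\]

Start with $\epsilon=0$, marked by the subscript $0$, and put $h=({\cal L}_0-\omega)\phi$. Up to errors $O(\|h\|)$, we have $L_+u=\omega v$ and $L_-v=\omega u$. By Eq.~(\ref{chain}), the products
\[
\langle R,u\rangle,\quad\langle U,v\rangle,\quad\langle r^2R,u\rangle,\quad\langle\rho,v\rangle,\quad\langle\partial_jR,v\rangle,\quad\langle x_jR,u\rangle
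\]
are found, one after another, to be $O(\|h\|)$. The inequality (\ref{coerc}) then gives
\begin{equation}
\|\phi\|^2\le C{\cal E}_0[\phi]+C\|({\cal L}_0-\omega)\phi\|^2 . \label{pos0}
\end{equation}

For small $\epsilon$ and $h=(\tilde{\cal L}-\omega)\phi$, ellipticity gives $\|\phi\|_{H^2}\le C(\|\phi\|+\|h\|)$. The differences $(\tilde{\cal L}-{\cal L}_0)\phi$ and ${\cal E}-{\cal E}_0$ are $O(\epsilon\|\phi\|_{H^2})$ and $O(\epsilon\|\phi\|_{H^2}^2)$, respectively. Therefore
\begin{equation}
\|\phi\|^2\le C{\cal E}[\phi]+C\|(\tilde{\cal L}-\omega)\phi\|^2 . \label{pos}
\end{equation}
On the other hand, ${\cal E}[\phi]=\omega\langle M\phi,\sigma_3\phi\rangle+\langle M\phi,\sigma_3h\rangle$, and the first product is real. Multiplying by $\omega^*$ and taking the imaginary part gives $\gamma|{\cal E}|\le C\|\phi\|_{H^2}\|h\|$. With Eq.~(\ref{pos}), this yields $\gamma\|\phi\|\le C\|h\|$. So $\|{\cal R}\|\le C/\gamma$ in this region too, and {\it the whole spectrum of ${\cal L}$ is real.}

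{\it Boundedness of perturbations.} Fix $\epsilon$ and split off the eight-dimensional spectral subspace belonging to $|\omega|<r_0$. In this subspace the only growth comes from the three Jordan blocks of size two at $\omega=0$. It is linear in $t$ and directed along the vectors $\phi_0$.

In the complementary subspace, $\|{\cal R}\|\le C/\gamma$ for all nonreal $\omega$. The Helffer--Sj\"ostrand formula \cite{davies} then defines a multiplicative functional calculus $f\mapsto f({\cal L})$ for $f\in C_c^\infty(\mathbb R)$. It has three standard properties:
\begin{itemize}
\item $\|f({\cal L})\|\le C\sum_{j\le2}\ell^j\sup|f^{(j)}|$ if $f$ is supported in an interval of length $\ell$;
\item $f({\cal L}/n)\to1$ strongly as $n\to\infty$ if $f=1$ near zero;
\item $f({\cal L})$ is the limit, as $\gamma\to0$, of $(2\pi i)^{-1}\int f(\tau)[{\cal R}(\tau+i\gamma)-{\cal R}(\tau-i\gamma)]\,d\tau$.
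\end{itemize}
The same holds for $\tilde{\cal L}$.

For bounded frequencies we follow the idea of spectral points of positive type \cite{lmm}. Let $f$ be supported in an interval of length $\ell$ around a real $\omega_0$, with $r_0\le|\omega_0|\le2\Lambda$. Put $\phi(t)=e^{-it\tilde{\cal L}}f(\tilde{\cal L})h$. Apply the first property to $(\tau-\omega_0)f_1(\tau)$, where $f_1$ is a cutoff on the scale $\ell$ equal to $1$ on the support of $f$. This gives $\|(\tilde{\cal L}-\omega_0)\phi(t)\|\le C\ell\|\phi(t)\|$. For small $\ell$, Eq.~(\ref{pos}) yields
\[
\|\phi(t)\|^2\le C{\cal E}[\phi(t)]=C{\cal E}[\phi(0)]\le C\|h\|^2 .
\]
Taking adjoints, we see that $e^{-it{\cal L}}f({\cal L})$ is bounded uniformly in $t$. Finitely many such intervals cover the range $r_0\le|\tau|\le2\Lambda$.

For high frequencies, let ${\cal R}_f=(\sigma_3A-\omega)^{-1}$ and ${\cal V}=\sigma_3MV$, so that
\[
{\cal R}={\cal R}_f+{\cal R}_f{\cal V}{\cal R}_f+{\cal R}_f{\cal V}{\cal R}{\cal V}{\cal R}_f .
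\]
Put $\Theta(\omega,h)=\sum_{|\alpha|\le2}\|w^{1/2}\partial^\alpha{\cal R}_f(\omega)h\|$. By Eq.~(\ref{res}),
\[
|\langle h_1,({\cal R}-{\cal R}_f)h\rangle|\le C\,\Theta(\omega^*,h_1)\,\Theta(\omega,h)\qquad\text{for }|\omega|\ge\Lambda .
\]
Kato's smoothing estimate for the free Laplacian \cite{kato} states that
\[
\int_{|\tau|\ge\Lambda}\|w^{1/2}{\cal R}_f(\tau\pm i\gamma)h\|^2\,d\tau\le C\|h\|^2
\]
uniformly in $\gamma$. Since $A{\cal R}_f=\sigma_3(1+\omega{\cal R}_f)$, the integral of $\Theta^2$ over a dyadic range $|\tau|\sim2^j$, $|\tau|\ge\Lambda$, is at most $C4^j\|h\|^2$ for $\gamma\le1$. The third property now gives $\|f({\cal L})\|\le C4^j\sup|f|$ for any $f$ supported in that range.

Apply this to $e^{-it\tau}\tau^{-3}f_j(\tau)$ and $e^{-it\tau}\tau^{-4}f_j(\tau)$, where $f_j$ is a dyadic partition of unity. We get
\[
\|e^{-it{\cal L}}f_j({\cal L})h\|_{H^2}\le C2^{-j}\|{\cal L}^4h\| .
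\]
For $h\in H^8$, the sum of all the pieces thus converges to a solution of Eq.~(\ref{lin}) that is bounded in $H^2$. It is unique, because for any solution each $f({\cal L})\phi(t)$ obeys an equation with a bounded generator. Returning to the original variables, we arrive at the main result.

\medskip\noindent
{\it (D) There is $\mu_0>0$ such that the ground state is linearly stable for $0<\mu<\mu_0$. Write $E=e^{i\mu z}(F+p)$. For every $p(0)\in H^8$, the linearization of Eq.~(\ref{model}) has a unique solution continuous in $H^2$, and there are real constants $c_0,c_1,c_2$ with}
\begin{equation}
\sup_{z}\big\|p(z)-z\,(ic_0F+c_1F_x+c_2F_y)\big\|_{H^2}+\sum_j|c_j|\le C_\mu\|p(0)\|_{H^8}.
\end{equation}
{\it The beam has an internal mode, whose frequency in $z$ is given by}
\begin{equation}
\Omega^2=\frac{96J}{I}\,\mu^3+O(\mu^4). \label{Om}
\end{equation}

The terms linear in $z$ correspond to a change of $\mu$ and to a tilt of the beam. By (C), the vibration period scales as $(P-P_c)^{-3/2}$. This agrees qualitatively with the rapid decrease of the period seen in the simulations of Ref.~\cite{mmps}.

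\section{Stability within the Maxwell equations}

The same method applies to Eq.~(\ref{maxwell}), which also contains the second polarization, backward waves and evanescent waves. Because of the evanescent waves, the initial-value problem in $z$ is ill-posed even in a linear medium. The meaningful question is whether the beam creates any growing modes.

{\it The beam.} Put ${\bf E}=\delta e^{i\beta z}{\bf u}(\delta x,\delta y)$, with $\beta^2=1+\delta^2$. Inverting the linear part of Eq.~(\ref{maxwell}) gives ${\bf u}=\Gamma_0{\bf N}({\bf u})$, where now
\begin{equation}
\Gamma_s=\frac{1-{\bf K}{\bf K}^T}{|{\bf k}|^2+(\kappa^2-1)/\delta^2},\qquad {\bf K}=(\delta{\bf k},\kappa),\qquad \kappa=\beta-\frac{\delta^2s}{2}. \label{Gam}
\end{equation}
The denominator equals $|{\bf k}|^2+1-\beta s+\delta^2s^2/4$, so $\Gamma_s$ is analytic in $(s,\delta)$ on ${\cal Y}^3$. At $\delta=0$ it equals $(A-s)^{-1}{\rm diag}(1,1,0)$.

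We work in the invariant class in which $u_1$ is real and even in $x$ and $y$, $u_2$ is real and odd in both, and $u_3$ is imaginary, odd in $x$ and even in $y$. The linearization at ${\bf u}=(R,0,0)$ is ${\rm diag}(A^{-1}L_+,A^{-1}L_-,1)$, which is invertible in this class. So there is an analytic family of exact solutions ${\bf u}(s,\delta)$.

For ${\bf W}={\bf N}({\bf u})$ and $s=0$, we have $u_3=i\delta R_x+O(\delta^2)$ and $W_3=i\delta R^2R_x/3+O(\delta^2)$. Since ${\bf N}$ is the gradient of a quartic form, Eq.~(\ref{hf}) remains valid for $Q=\langle{\bf u},{\bf W}\rangle$. The $xx$ and $xz$ entries of $\Gamma_0$ give
\[
\partial_\delta Q=-2\left(-3J\delta+\tfrac13J\delta\right)+O(\delta^2),
\]
so that $Q(0,\delta)=2P_c+8J\delta^2/3+O(\delta^3)$. By scaling, $\delta^2Q(s,\delta)$ depends on $\kappa$ only. Hence
\begin{equation}
\tfrac12\ddot Q=\tfrac12\delta^2\left(P_c+\tfrac{16}{3}J\right)+O(\delta^3). \label{QM}
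\end{equation}

{\it The modes.} Add ${\bf p}e^{i\nu z}+{\bf q}^*e^{-i\nu^*z}$ to ${\bf u}$, with $\phi=({\bf p},{\bf q})\in H^2$ and $\nu=-\delta^2\omega/2$. The linearized equations are
\begin{equation}
{\cal T}(\omega)\phi=0,\qquad {\cal T}=1-{\rm diag}(\Gamma_\omega,Z\Gamma_{-\omega}Z)V,\qquad Z={\rm diag}(1,1,-1). \label{TM}
\end{equation}
Here $V=O(w)$ is the Hermitian $6\times6$ derivative of $({\bf N},{\bf N}^*)$ with respect to $({\bf u},{\bf u}^*)$. The maps $({\bf p},{\bf q})\to(Z{\bf q},Z{\bf p})$ and $({\bf p},{\bf q})\to({\bf q}^*,{\bf p}^*)$ provide the symmetries $\nu\to-\nu$ and $\nu\to-\nu^*$.

At $\delta=0$, the $x$ polarization obeys the scalar problem of Sec.~VI. The $y$ polarization obeys
\begin{equation}
L_-u=\omega v,\qquad L_\perp v=\omega u,\qquad L_\perp=A-\tfrac13R^2\ge\tfrac23A . \label{ypol}
\end{equation}
The reflections in $x$ and $y$ split the space into four sectors. Each contains one null vector of ${\cal T}(0)$, generated by the phase shift, by one of the two translations, or by the rotation about the axis. The first three sectors are treated as in Sec.~VI, with $\phi_0=({\bf u},-{\bf u}^*)$ for the phase. Equations (\ref{D4}) and (\ref{D2}) are unchanged, and $\ddot Q$ is given by Eq.~(\ref{QM}). In the rotational sector, $D(\omega,0)=-2\langle R,L_\perp^{-1}R\rangle\omega^2+O(\omega^3)$, so both zeros stay at the origin. Thus all the eigenvalues with $|\omega|\le r_0$ are real, for a suitable $r_0$.

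Now suppose that $\nu$ is not real and ${\rm Re}\,\nu\ne\pm\beta$. Then the numbers $\zeta_\pm=[1-(\beta\pm\nu)^2]/\delta^2$ lie outside $[0,\infty)$. For $|\zeta|\ge1$ and $|\alpha|\le2$, Agmon's estimate \cite{agmon} reads
\[
\|w^{1/2}\partial^\alpha(-\Delta-\zeta)^{-1}w^{1/2}\|\le C|\zeta|^{(|\alpha|-1)/2}.
\]
Applied to Eq.~(\ref{Gam}), it gives
\[
\|w^{1/2}\Gamma_{\pm\omega}w^{1/2}\|\le C\left[|\zeta_\pm|^{-1/2}+\delta(1+|\nu|)\right].
\]
Hence Eq.~(\ref{TM}) has no nonzero solution if $|\zeta_\pm|\ge\Lambda$ and $|\nu|\le3c/\delta$, with $\Lambda$ large and $c$ small. If $|\nu|>3c/\delta$ and $|{\rm Im}\,\nu|\le c/\delta$, then ${\rm Re}\,\kappa^2\ge|\kappa|^2/2$ for $\kappa=\beta\pm\nu$. The symbol (\ref{Gam}) is then $O(\delta^2)$, and again there is no solution.

By symmetry, only the case $|\zeta_+|<\Lambda$ is left, that is, $\beta+\nu=\pm1+O(\delta^2)$. Normalize $\|\phi\|=1$ and write $V\phi=({\bf f},{\bf g})$. The second derivatives of ${\bf f}$ and ${\bf g}$ enter Eq.~(\ref{TM}) with the factor $\delta^2$, so ellipticity gives $\|\phi\|_{H^2}\le C$. In its original form, the equation for ${\bf p}$ is
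\[
({\bf K}^T{\bf K}-1-{\bf K}{\bf K}^T){\bf p}=\delta^2{\bf f},\qquad\kappa=\beta+\nu,
\]
and that for ${\bf q}$ is analogous. It implies ${\bf K}\cdot({\bf p}+\delta^2{\bf f})=0$, so $p_3=O(\delta)$, and likewise $q_3=O(\delta)$. Pair the two equations with ${\bf p}$ and ${\bf q}$, and add them. The right side $\delta^2\langle\phi,V\phi\rangle$ is real. Dividing the imaginary part by $2\,{\rm Im}\,\nu$, we obtain the flux identity
\begin{equation}
{\rm Re}(\beta+\nu)\|{\bf p}_\perp\|^2-{\rm Re}(\beta-\nu)\|{\bf q}_\perp\|^2=O(\delta). \label{flux}
\end{equation}

For backward waves, $\beta+\nu\approx-1$, the left side is close to $-\|{\bf p}_\perp\|^2-3\|{\bf q}_\perp\|^2$. This contradicts $\|\phi\|=1$.

For forward waves, $\omega$ is bounded, and we may assume $|\omega|\ge r_0$. Up to $O(\delta)$ in $L^2$, the transverse part $\phi_\perp$ solves the equations for $\delta=0$. The sum of the forms ${\cal E}_0$ of the two polarizations therefore equals
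\[
\omega\left(\|{\bf p}_\perp\|^2-\|{\bf q}_\perp\|^2\right)+O(\delta),
\]
which is $O(\delta)$ by Eq.~(\ref{flux}). But the inequality (\ref{pos0}) holds for both polarizations. For the second one, Eq.~(\ref{ypol}) makes first $\langle R,v\rangle$ and then $\langle L_\perp^{-1}R,u\rangle$ small. The operator $L_-$ is coercive on the orthogonal complement of $L_\perp^{-1}R$, because $\langle L_\perp^{-1}R,R\rangle>0$. Hence $\|\phi_\perp\|^2=O(\delta)$, which is again a contradiction. We have proved the following.

\medskip\noindent
{\it (E) There is $c>0$ such that, for all small $\delta>0$, the exact beam ${\bf u}(0,\delta)$ of Eq.~(\ref{maxwell}) has no $H^2$ mode with $0<|{\rm Im}\,\nu|\le c/\delta$ and ${\rm Re}\,\nu\ne\pm\beta$. The only eigenvalues with $|\nu|\le c\delta^2$ are zero, with four symmetry modes that are each double, and a real pair given by}
\begin{equation}
\nu^2=\frac{P_c+16J/3}{I}\,\delta^6+O(\delta^7). \label{nu}
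\end{equation}

The lines ${\rm Re}\,\nu=\pm\beta$ carry the evanescent waves of the linear medium, and $|{\rm Im}\,\nu|>c/\delta$ corresponds to decay lengths far below the wavelength. In the present units, Eq.~(\ref{Om}) becomes $\nu^2\approx6J\delta^6/I$. The longitudinal field thus reduces the coefficient $6J$ of the nonlinear diffraction by $2J/3$, and nonparaxiality adds $P_c$. Vibrations of this kind were predicted by the formal modulation theory of Ref.~\cite{ilan}.

\section{Conclusions}

The nonlinear-diffraction model has exact solitary beams for all wavenumber shifts, and its power and Hamiltonian are exactly conserved. The ground states carry more than the critical power, and their limiting forms are the Townes soliton and the explicit profile (\ref{limit}). For small shifts they are linearly stable against all sufficiently smooth perturbations, although the energy is not sign-definite. For the Maxwell equations, broad linearly polarized beams have no growing localized modes outside the evanescent range. In both settings, the stabilization appears as a splitting of the fourfold zero eigenvalue of the Townes soliton, which produces the internal modes (\ref{Om}) and (\ref{nu}).

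The stability results are linear, and they hold below thresholds in $\mu$ and $\delta$ that have not been evaluated. The stability of the ground states at large $\mu$, and the absence of collapse for perturbations of finite size, are not proved here.

\begin{thebibliography}{99}
\bibitem{townes} R. Y. Chiao, E. Garmire, and C. H. Townes, Phys. Rev. Lett. {\bf 13}, 479 (1964).
\bibitem{book} G. Fibich, {\it The Nonlinear Schr\"odinger Equation} (Springer, 2015).
\bibitem{nonpar} M. D. Feit and J. A. Fleck, J. Opt. Soc. Am. B {\bf 5}, 633 (1988); G. Fibich, Phys. Rev. Lett. {\bf 76}, 4356 (1996).
\bibitem{chi} S. Chi and Q. Guo, Opt. Lett. {\bf 20}, 1598 (1995).
\bibitem{ilan} G. Fibich and B. Ilan, Physica D {\bf 157}, 112 (2001); Phys. Rev. E {\bf 67}, 036622 (2003).
\bibitem{granot} E. Granot, S. Sternklar, Y. Isbi, B. Malomed, and A. Lewis, Opt. Lett. {\bf 22}, 1290 (1997).
\bibitem{boardman} A. D. Boardman, K. Marinov, D. I. Pushkarov, and A. Shivarova, Opt. Quantum Electron. {\bf 32}, 49 (2000).
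\bibitem{ciattoni} A. Ciattoni, B. Crosignani, P. Di Porto, and A. Yariv, arXiv:physics/0410257.
\bibitem{shen} Y. Shen, P. G. Kevrekidis, N. Whitaker, and B. A. Malomed, arXiv:1202.1273.
\bibitem{mmps} B. A. Malomed, K. Marinov, D. I. Pushkarov, and A. Shivarova, {\it Stability of narrow beams in bulk Kerr-type nonlinear media}, arXiv:nlin/0103053.
\bibitem{mederski} J. Mederski and W. Reichel, arXiv:2112.15146; J. Mederski and J. Schino, arXiv:2406.01433.
\bibitem{dirac} N. Boussa\"{\i}d and A. Comech, arXiv:1705.05481.
\bibitem{kwong} M. K. Kwong, Arch. Ration. Mech. Anal. {\bf 105}, 243 (1989).
\bibitem{weinstein} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983); SIAM J. Math. Anal. {\bf 16}, 472 (1985).
\bibitem{weth} G. Ev\'equoz and T. Weth, Adv. Math. {\bf 280}, 690 (2015).
\bibitem{lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 (1984).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 1983), Chaps. 6 and 8.
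\bibitem{rosenau} P. Rosenau and J. M. Hyman, Phys. Rev. Lett. {\bf 70}, 564 (1993).
\bibitem{cp} D. E. Pelinovsky, Physica D {\bf 119}, 301 (1998); A. Comech and D. Pelinovsky, Commun. Pure Appl. Math. {\bf 56}, 1565 (2003).
\bibitem{morawetz} C. S. Morawetz, Proc. R. Soc. London A {\bf 306}, 291 (1968); B. Perthame and L. Vega, J. Funct. Anal. {\bf 164}, 340 (1999).
\bibitem{davies} E. B. Davies, J. London Math. Soc. {\bf 52}, 166 (1995).
\bibitem{lmm} H. Langer, A. Markus, and V. Matsaev, Math. Ann. {\bf 308}, 405 (1997).
\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966); M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, 1978), Secs. XIII.7 and XIII.8.
\bibitem{agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 2}, 151 (1975).
\end{thebibliography}

\end{document}
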